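\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{How small can the fixed set be in a given bordism class?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\begin{abstract}
  Boardman's five halves theorem bounds the dimension of the fixed set of an
  involution in terms of the unoriented bordism class of the manifold.
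  We consider the same problem for finite abelian groups acting on stably
  complex manifolds, and for abelian groups of odd order acting on oriented
  manifolds. In both cases we determine, for every bordism class, the least
  possible dimension of the fixed set. This gives the topological counterpart
  that Haution expected for his recent theorem on projective varieties.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $G$ be a finite group acting smoothly on a closed manifold~$M$, and let
$\dim M^G$ be the largest dimension of a component of the fixed set.
Conner and Floyd~\cite{CF} discovered that the bordism class of~$M$ can force
this number to be large. For $G=\Z/2$ the definitive result is due to
Boardman \cite{B1}, \cite{B2}: if $M$ does not bound in the unoriented sense,
then
\begin{equation}\label{E:fivehalves}
  \dim M\le \tfrac52\dim M^G .
\end{equation}
Behind this inequality lies a formula for the least value of $\dim M^G$ in each
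unoriented bordism class. The purpose of this paper is to find such a formula
in complex and in oriented bordism, for abelian groups.

We treat two cases side by side. In the \emph{unitary case}, $\Omega$ is the
complex bordism ring, and a $G$-manifold is a closed manifold~$M$ with a smooth
action and an invariant complex structure on $TM\oplus\R^k$ for some~$k$, the
action on~$\R^k$ being trivial. In the \emph{oriented case}, $\Omega$ is the
oriented bordism ring, $G$ has odd order, and a $G$-manifold is a closed
oriented manifold with a smooth action. Manifolds need not be connected.
For a homogeneous class $a\in\Omega$ put
$$
  \delta_G(a)=\min\{\,\dim M^G \mid M \text{ is a $G$-manifold and } [M]=a\,\},
$$
where the empty set has dimension~$-\infty$.

If the order of~$G$ is divisible by two different primes, then $\delta_G$ is
identically~$-\infty$. Indeed, the Sylow subgroups~$P$ are proper, their indices
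have no common factor, and $G/P\times M$ has no fixed points. So we assume from
now on that $G$ is an abelian $p$-group of order $q>1$ and rank~$r$.

Let $v_j\in\Omega$ be the coefficient of~$t^{p^j}$ in the $p$-series of the
formal group law of~$\Omega$, and let
$$
  I=(p,v_1,\dots,v_{r-1})\subset\Omega .
$$
Write $\sJ$ for the set of positive integers in the unitary case, and for the
set of positive even integers in the oriented case. Then
$$
  \Omega/I=\Fp[\,x_i \mid i\in\sN\,],
  \qquad
  \sN=\sJ\setminus\{p-1,\,p^2-1,\,\dots,\,p^{r-1}-1\},
$$
where $x_i$ has dimension~$2i$. We give $x_i$ the \emph{weight}
$\lfloor i/q\rfloor$. The weight~$w(a)$ of a class $a\in\Omega$ is the largest
weight of a monomial that occurs in its image in~$\Omega/I$, and
$w(a)=-\infty$ if $a\in I$. This does not depend on the choice of generators
(Remark~\ref{rem:generators}). Our main result, to be proved in
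Section~\ref{sec:compare}, is the following.

\begin{thm}\label{main}
  Let $G$ be a non-trivial finite abelian $p$-group. In the unitary case, and for
  odd~$p$ also in the oriented case, every homogeneous class $a\in\Omega$
  satisfies
  $$
    \delta_G(a)=2\,w(a).
  $$
\end{thm}

The statement is modelled on a theorem of Haution~\cite[Theorem~2]{H} about
algebraic actions on smooth projective varieties. Haution remarks that he knows
of no analogue in topology, although one is likely to hold. Earlier work is
reviewed in Section~\ref{sec:known}. We say nothing here about non-abelian
$p$-groups, or about oriented bordism at the prime~$2$.

The inequality $\delta_G\le 2w$ comes from explicit actions. For the converse we
follow Boardman's plan of expressing arbitrary fixed data as polynomials in the
fixed data of these actions. The difficulty is that the coefficients of such a
polynomial are rational functions of Euler classes. Their poles might cancel
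when the action is forgotten, and leave a term of high weight. We exclude this
by constructing a valuation of rank~$r$ and applying Abhyankar's inequality.
The existence of the polynomial expression then follows by counting monomials,
and the fixed data of the examples never have to be computed.

Sharp analogues of~\eqref{E:fivehalves} are derived in
Section~\ref{sec:explicit}.


\section{Preliminaries}
\noindent
Let $E$ be the localization at~$p$ of the spectrum $MU$ or~$MSO$, according to
the case, and let $L=E_*=\Omega\otimes\Z_{(p)}$. We use the standard complex
orientation of~$MU$ and its image in~$MSO$. The formal group law is
written~$+_F$, and $[n](t)$ is its $n$-series. General references for this
section are \cite{Adams}, \cite{Ravenel} and~\cite{Stong}.

For a partition~$\alpha$, let $s_\alpha$ be the characteristic number given by
the corresponding monomial symmetric function of the Chern roots of the tangent
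bundle. If all parts of~$\alpha$ are even, it is a combination of Pontryagin
numbers, and so it is also defined in the oriented case. We write $s_i$ for
$s_{(i)}$.

\begin{proposition}[Milnor, Novikov]\label{prop:milnor}
  The ring~$L$ is a polynomial algebra over~$\Z_{(p)}$ with one generator of
  dimension~$2i$ for each $i\in\sJ$. A class~$x$ of dimension~$2i$ can serve as
  this generator if and only if the $p$-adic valuation of~$s_i(x)$ is $1$ when
  $i+1$ is a power of~$p$, and $0$ otherwise.
\end{proposition}

We call such a class a \emph{generator}. The classes $v_1,v_2,\dots$ are
generators, and
\begin{equation}\label{E:pseries}
  [p](t)\equiv v_j\,t^{p^j} \mod (p,v_1,\dots,v_{j-1},t^{p^j+1}).
\end{equation}
These are standard properties of the universal formal group law
\cite[Appendix~2]{Ravenel}. They carry over to the oriented case, because
$p^j-1$ is then even and the map $MU_*\to MSO_*$ preserves~$s_{p^j-1}$.
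This justifies the description of $\Omega/I=L/IL$ in the introduction.

\begin{remark}\label{rem:generators}
  Since $\lfloor i/q\rfloor+\lfloor j/q\rfloor\le\lfloor (i+j)/q\rfloor$, every
  class of dimension~$2i$ has weight at most $\lfloor i/q\rfloor$. Rewriting a
  polynomial in terms of a second system of generators therefore cannot raise
  its weight. By symmetry it cannot lower it either.
\end{remark}

Let $\hat G$ be the group of complex characters of~$G$. Write it as a product of
cyclic groups, with generators $\chi_1,\dots,\chi_r$ of orders $q_1,\dots,q_r$.
A character~$\chi$ defines a line bundle over~$BG$, with Euler class
$e(\chi)$ in $R=E^*(BG)$. We have $e(\chi\psi)=e(\chi)+_Fe(\psi)$, and
\begin{equation}\label{E:BG}
  R=L[[t_1,\dots,t_r]]\big/\bigl([q_1](t_1),\dots,[q_r](t_r)\bigr),
  \qquad t_j=e(\chi_j),
\end{equation}
where power series are taken in the graded sense. This is Landweber's
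computation~\cite{Landweber}. It applies to both of our theories, each being a
sum of suspensions of the Brown--Peterson spectrum. Restriction to a point
of~$BG$ takes a series to its constant term.

\medbreak

We also need two facts about valued fields. The first is \emph{Abhyankar's
inequality} \cite{Abhyankar}, \cite[VI, \S 10.3]{Bourbaki}. If $K'\subset K''$
is an extension of valued fields, with residue fields $k'\subset k''$ and value
groups $\Gamma'\subset\Gamma''$, then
\begin{equation}\label{E:abhyankar}
  \trdeg(k''/k')+\dim_\Q\bigl((\Gamma''/\Gamma')\otimes\Q\bigr)
  \le\trdeg(K''/K').
\end{equation}
The second is elementary.

\begin{lemma}\label{lem:gauss}
  In the same situation, let $\xi_i$ be elements of the valuation ring of~$K''$
  whose residues are algebraically independent over~$k'$. Then the valuation
  of a polynomial $\sum c_\beta\xi^\beta$ with coefficients in~$K'$ is the
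  minimum of the valuations of the~$c_\beta$. In particular, the $\xi_i$ are
  algebraically independent over~$K'$.
\end{lemma}

\begin{proof}
  If the coefficients are not all zero, divide by one of least valuation.
  The result lies in the valuation ring and has non-zero residue.
\end{proof}


\section{Fixed sets as bordism classes}
\noindent
The material of this section goes back to \cite{CF} and~\cite{tD1}.
In the unitary case let $\Lambda$ be the set of all non-trivial characters. In
the oriented case let $\Lambda$ consist of one member of each pair
$\{\chi,\chi^{-1}\}$ of non-trivial characters, chosen so that
$\chi_1,\dots,\chi_r\in\Lambda$. Thus $|\Lambda|$ is $q-1$ or $(q-1)/2$.

Let $Z$ be a component of the fixed set of a $G$-manifold~$M$. Its normal
bundle decomposes as
$$
  \nu=\bigoplus_{\chi\in\Lambda}\nu_\chi ,
$$
where $\nu_\chi$ is a complex vector bundle on which $G$ acts through~$\chi$.
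In the oriented case this requirement defines the complex structure
on~$\nu_\chi$. It follows that $Z$ inherits a stably complex structure, or an
orientation, from~$M$. The sum of the pairs $(Z,\nu)$ is an element $\fix(M)$ of
the ring
$$
  \sB=\bigoplus_{(n_\chi)}E_*\Bigl(\prod_{\chi\in\Lambda}BU(n_\chi)\Bigr),
$$
and $\fix(M\times M')=\fix(M)\fix(M')$. Since $E$ is complex oriented,
\begin{equation}\label{E:B}
  \sB=L[\,b_{\chi,m}\mid \chi\in\Lambda,\ m\ge0\,],
\end{equation}
where $b_{\chi,m}$ is the class of~$\CP^m$ with the hyperplane bundle, acted on
through~$\chi$. Let $\sB_d\subset\sB$ be the $\Z_{(p)}$-span of the pairs
$(Z,\nu)$ with $\dim Z\le 2d$.

The vertical tangent bundle of $EG\times_GM\to BG$ is $E$-oriented, so there is
a Gysin map $E^*(EG\times_GM)\to R$. Let $\Phi(M)\in R$ be the image of~$1$.
The constant term of~$\Phi(M)$ is~$[M]$.

Let $S\subset R$ be the multiplicative set generated by the $e(\chi)$ with
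$\chi\ne1$. For a pair $(Z,\nu)$ with $Z$ connected, the equivariant Euler class
$e(\nu)\in E^*(BG\times Z)$ is the sum of an element of~$S$ and a nilpotent
element. It therefore becomes invertible when $S$ is inverted, and we put
$$
  \lambda(Z,\nu)=\pi_!\bigl(e(\nu)^{-1}\bigr)\in S^{-1}R,
$$
where $\pi\colon BG\times Z\to BG$ is the projection. This is a linear
combination of $E$-characteristic numbers of the bundles~$\nu_\chi$, and it is
multiplicative. Hence $\lambda$ is a ring homomorphism $\sB\to S^{-1}R$, with
$\lambda(b_{\chi,0})=e(\chi)^{-1}$.

\begin{proposition}[\cite{tD1}]\label{prop:localization}
  For every $G$-manifold~$M$ we have $\Phi(M)=\lambda(\fix(M))$ in~$S^{-1}R$.
\end{proposition}

\begin{proof}
  We recall the argument, which is the same in both cases. Every proper subgroup
  of~$G$ lies in the kernel of a non-trivial character, so its cohomology is
  annihilated by an element of~$S$. By induction over the equivariant cells,
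  the restriction $i^*\colon E^*(EG\times_GM)\to E^*(BG\times M^G)$ becomes an
  isomorphism when $S$ is inverted. Since $i^*i_!$ is multiplication
  by~$e(\nu)$, we get $1=i_!(e(\nu)^{-1})$. Now push forward to~$BG$.
\end{proof}


\section{Known restrictions on the fixed set}\label{sec:known}
\noindent
The following results are special cases or close relatives of
Theorem~\ref{main}.

\begin{enumerate}
\item The classes that admit an action without fixed points are known to form
  the ideal~$I$. This is due to tom Dieck~\cite{tD2} and Floyd~\cite{Floyd},
  following~\cite{CF}. It is the case $w(a)=-\infty$ of the theorem, and it
  will come out of our proof again.
\item In unoriented bordism, Boardman~\cite{B1}, \cite{B2} filtered the ring of
  fixed data of involutions by the dimension of the fixed set, and found
  polynomial generators adapted to this filtration. Kosniowski and Stong
  \cite{KS1}, \cite{KS2} bounded $\dim M^G$ from below in terms of
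  Stiefel--Whitney numbers for $G=(\Z/2)^r$.
\item For cyclic groups acting on stably complex manifolds, tom Dieck
  \cite[Satz~3]{tD3} proved a weaker, multiplicative form of the theorem; see
  the discussion in~\cite{H}.
\item Haution~\cite{H} solved the problem for diagonalizable groups acting on
  smooth projective varieties. He constructs actions with small fixed locus on
  generators of the Lazard ring, and proves by means of equivariant algebraic
  cobordism that no algebraic action does better. The existence statement of
  our next section is therefore not new. What has to be proved is the lower
  bound for arbitrary smooth actions.
\end{enumerate}


\section{Generators with small fixed sets}\label{sec:examples}
\noindent
All our examples are complex projective manifolds with holomorphic actions, so
they serve in both cases.

\begin{proposition}\label{prop:X}
  For every $i\in\sJ$ there is a $G$-manifold~$X_i$ of dimension~$2i$ such that
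  $[X_i]$ is a generator and $\dim X_i^G\le2\lfloor i/q\rfloor$.
\end{proposition}

\begin{proof}
  List the characters of~$G$ as $\psi_0,\dots,\psi_{q-1}$, continue the list
  with period~$q$, and put $V_n=\psi_0\oplus\dots\oplus\psi_n$. The fixed
  components of $P(V_n)$ are the projectivized eigenspaces. For
  $0\le c\le\min(n,q-1)$, the one belonging to~$\psi_c$ has complex dimension
  $\lfloor(n-c)/q\rfloor$. The same holds for the dual space $P(V_n^*)$.

  If $p\nmid i+1$ or $i+1=p$, take $X_i=P(V_i)$. It is a generator because
  $s_i(\CP^i)=i+1$.

  Otherwise write $i+1=p^hu$ with $p\nmid u$. Put $m=p^h$ if $u>1$, and
  $m=p^{h-1}$ if $u=1$, and let $n=i+1-m$. Then $2\le m\le n$. Take the Milnor
  hypersurface
  $$
    X_i=\{\,y_0z_0+\dots+y_mz_m=0\,\}\subset P(V_m)\times P(V_n^*),
  $$
  which is invariant under~$G$. We have $s_i(X_i)=-\binom{i+1}{m}$. The $p$-adic
  valuation of this number is $0$ if $u>1$ and $1$ if $u=1$, so $[X_i]$ is a
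  generator.

  The fixed component of $P(V_m)\times P(V_n^*)$ indexed by $(c,c')$ has complex
  dimension at most $\lfloor(i+1-c-c')/q\rfloor$. For $(c,c')\ne(0,0)$ this is
  at most $\lfloor i/q\rfloor$. On the component $(0,0)$ the equation of~$X_i$
  does not vanish identically, because of the term~$y_0z_0$. So this component
  meets~$X_i$ in complex dimension at most
  $\lfloor(i+1)/q\rfloor-1\le\lfloor i/q\rfloor$.
\end{proof}

From now on $x_i$ denotes the class of~$X_i$, or its image in~$\Omega/I$.

\begin{example}\label{ex:fermat}
  For $j\ge1$ let $Y_j\subset\CP^{p^j}$ be the Fermat hypersurface of
  degree~$p$. All its Chern numbers are multiples of~$p$, and
  $$
    s_{p^j-1}(Y_j)=p\,\bigl(p^j+1-p^{p^j-1}\bigr),
  $$
  so $[Y_j]$ is a generator. If $j<r$, then $G$ has $p^j+1$ distinct characters
  of order dividing~$p$. Let $G$ act on the coordinates through these. The fixed
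  points in~$\CP^{p^j}$ are the coordinate points, and none of them lies
  on~$Y_j$. Hence $Y_j^G$ is empty; compare~\cite{CF}, \cite{Floyd}.
\end{example}

The weights of the~$X_i$ match the generators of~$\sB$ in the following sense.

\begin{lemma}\label{lem:count}
  For $m\ge0$, the number of $i\in\sJ$ with $\lfloor i/q\rfloor=m$ is
  $|\Lambda|+1$ if $m\in\sJ$, and $|\Lambda|$ otherwise.
\end{lemma}

\begin{proof}
  The integers in question lie in the interval $[mq,\,mq+q-1]$. It contains $q$
  positive integers if $m>0$, and $q-1$ if $m=0$. For odd~$q$, it contains
  $(q+1)/2$ positive even integers if $m$ is positive and even, and $(q-1)/2$
  otherwise.
\end{proof}


\section{The formal group and its torsion points}\label{sec:torsion}
\noindent
Proposition~\ref{prop:localization} holds where the Euler classes are
invertible, whereas $[M]$ is read off where they vanish. We connect the two by
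a valuation. Let
$$
  k=\Fp(\,x_i\mid i\in\sN\,)
$$
be the field of fractions of~$\Omega/I$.

\begin{proposition}\label{prop:valuation}
  There exist a field~$K$ of characteristic zero, a valuation~$v$ of~$K$ with
  value group~$\Z^r$ and residue field~$k$, and a ring homomorphism
  $\rho\colon R\to K$, with the following properties.
  \begin{enumerate}
  \item For $f\in R$ we have $v(\rho f)\ge0$, and the residue of~$\rho f$ is the
    constant term of~$f$ taken modulo~$I$.
  \item The elements $e_\chi=\rho(e(\chi))$ are non-zero for $\chi\ne1$.
  \item The values $v(e_{\chi_1}),\dots,v(e_{\chi_r})$ form a basis of~$\Z^r$.
  \end{enumerate}
\end{proposition}

The ring~$D$ in the proof is a ring of level structures, and the argument for
its regularity is Drinfeld's~\cite[\S4]{Drinfeld}.

\begin{proof}
  The localization of~$L$ at the prime ideal~$IL$ is a localization of the
  polynomial ring in $v_1,\dots,v_{r-1}$ over the discrete valuation ring
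  $\Z[\,x_i\mid i\in\sN\,]_{(p)}$. Its completion~$A$ is thus a complete regular
  local ring of dimension~$r$ and characteristic zero, with maximal ideal~$IA$
  and residue field~$k$.

  Fix an algebraic closure of the field of fractions of~$A$. Each finite
  $A$-subalgebra of it is a complete local domain. The union~$\m$ of the maximal
  ideals of these subalgebras is a group under~$+_F$. By~\eqref{E:pseries}, and
  because $v_r\notin I$, the series $[p](t)$ has Weierstrass degree~$p^r$. For
  each $c\in\m$, the series $[p](t)-c$ is therefore a unit times a distinguished
  polynomial of degree~$p^r$, whose roots lie in~$\m$. These roots are simple.
  Indeed, if $\omega(t)\,dt$ is the normalized invariant differential, then
  $\omega$ is a unit of~$L[[t]]$ and
  $$
    \omega([p](t))\cdot[p]'(t)=p\,\omega(t).
  $$
  Hence multiplication by~$p$ on~$\m$ is surjective with kernel of order~$p^r$,
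  and the $p$-primary torsion subgroup of~$\m$ is isomorphic to
  $(\Q_p/\Z_p)^r$.

  Since $\hat G$ has rank~$r$, there is an injective homomorphism
  $\hat G\to\m$, $\chi\mapsto e_\chi$, and its image contains all elements of
  order~$p$. Let $D=A[\,e_\chi\mid\chi\in\hat G\,]$. This is a complete local
  domain of dimension~$r$ with residue field~$k$, and its maximal ideal is
  generated by~$I$ and the~$e_\chi$. In~$D[[t]]$ we have
  $$
    [p](t)=(\text{unit})\cdot\prod_{\chi^p=1}(t-e_\chi).
  $$
  So the coefficients of $[p](t)$ in degrees below~$p^r$ lie in the ideal
  generated by the~$e_\chi$. Among them are $p,v_1,\dots,v_{r-1}$. Moreover, each
  $e_\chi$ is a power series without constant term in
  $e_{\chi_1},\dots,e_{\chi_r}$. These $r$ elements therefore generate the
  maximal ideal, and $D$ is regular.

  Let $K$ be the field of fractions of~$D$, and let $v$ be the valuation defined
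  by this regular system of parameters, with values in the lexicographically
  ordered group~$\Z^r$. Explicitly, for $0\ne g\in D$ the first entry of~$v(g)$
  is the largest~$n$ such that $e_{\chi_1}^n$ divides~$g$. The remaining entries
  are obtained in the same way from the image of $g/e_{\chi_1}^n$ in the regular
  local ring $D/(e_{\chi_1})$. The valuation ring dominates~$D$ and has the same
  residue field, and (3) holds.

  Finally, $[q_j](e_{\chi_j})=0$. By~\eqref{E:BG}, the substitution
  $t_j\mapsto e_{\chi_j}$ defines a homomorphism $\rho\colon R\to D$. It sends
  $e(\chi)$ to~$e_\chi$, and (1) and~(2) follow.
\end{proof}


\section{Comparing the two filtrations}\label{sec:compare}
\noindent
By Proposition~\ref{prop:valuation}\,(2), $\rho$ extends to~$S^{-1}R$. For a
$G$-manifold~$M$ put
$$
  \xi(M)=\rho\,\Phi(M)=\rho\,\lambda(\fix(M))\in K .
$$
The first expression shows that $v(\xi(M))\ge0$, and that the residue of $\xi(M)$
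is the image of~$[M]$ in~$k$. The second shows that $\xi(M)$ depends only on the
fixed data. We write $\xi_i=\xi(X_i)$. Its residue is~$x_i$.

Consider the subfield
$$
  K_0=\Q(\,e_\chi\mid\chi\in\Lambda\,)\subset K,
$$
and let $k_0\subset k$ be its residue field. Note that every $i\in\sJ$ with
$i\ge q$ belongs to~$\sN$, because $q\ge p^r$.

\begin{lemma}\label{lem:residue}
  The field~$k_0$ is an algebraic extension of
  $\Fp(\,x_i\mid i\in\sN,\ i<q\,)$. Consequently the $x_i$ with $i\ge q$ are
  algebraically independent over~$k_0$.
\end{lemma}

\begin{proof}
  For $i<q$ the fixed set of~$X_i$ is finite. Hence $\xi_i$ is a sum of
  monomials in the $e_\chi^{-1}$ with $\chi\in\Lambda$, taken with signs. So
  $\xi_i\in K_0$ and $x_i\in k_0$. By Lemma~\ref{lem:count} with $m=0$, the
  number of $i\in\sN$ with $i<q$ is $|\Lambda|-(r-1)$.

  Now apply~\eqref{E:abhyankar} to $\Q\subset K_0$. The residue field of~$\Q$
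  is~$\Fp$, and its value group is generated by~$v(p)$. The value group of~$K_0$
  is~$\Z^r$, by Proposition~\ref{prop:valuation}\,(3). Thus
  $$
    \trdeg(k_0/\Fp)+(r-1)\le\trdeg(K_0/\Q)\le|\Lambda| .
  $$
  It follows that the algebraically independent elements $x_i$ with $i\in\sN$ and
  $i<q$ form a transcendence basis of~$k_0$.
\end{proof}

For $d\ge0$ we define two $K_0$-subspaces of~$K$. Let $P_d$ be the span of
$\rho\lambda(\sB_d)$. Let $Q_d$ be the span of the monomials of weight at
most~$d$ in the $\xi_i$ with $i\ge q$, where $\xi_i$ has weight
$\lfloor i/q\rfloor$.

\begin{proposition}\label{prop:compare}
  We have $P_d=Q_d$ for all $d\ge0$.
\end{proposition}

\begin{proof}
  A monomial of weight at most~$d$ in the~$\xi_i$ is the value of~$\xi$ on a
  product of manifolds~$X_i$. By Proposition~\ref{prop:X}, the fixed set of this
  product has dimension at most~$2d$. Hence $Q_d\subset P_d$.

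  Let $N_d$ be the number of these monomials. It is finite, because each
  variable has positive weight and only finitely many have a given weight.
  By Lemmas \ref{lem:residue} and~\ref{lem:gauss} the monomials are linearly
  independent over~$K_0$, so $\dim Q_d=N_d$.

  By~\eqref{E:B} and Proposition~\ref{prop:milnor}, $\sB$ is the polynomial
  algebra over~$\Z_{(p)}$ on the $x_m$ with $m\in\sJ$ and the~$b_{\chi,m}$.
  The base manifolds of $x_m$ and $b_{\chi,m}$ have dimension~$2m$. Since
  $\rho\lambda(b_{\chi,0})=e_\chi^{-1}$ lies in~$K_0$, the space $P_d$ is
  spanned by the images of those monomials in the $x_m$ and $b_{\chi,m}$, with
  $m\ge1$, whose indices~$m$ add up to at most~$d$. For each $m\ge1$ there are
  $|\Lambda|+1$ variables of index~$m$ if $m\in\sJ$, and $|\Lambda|$ otherwise.
  By Lemma~\ref{lem:count} this is also the number of $\xi_i$ of weight~$m$.
  Therefore $\dim P_d\le N_d$, and the two spaces are equal.
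\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  We first show that $\delta_G(a)\ge2w(a)$. Let $M$ be a $G$-manifold
  representing~$a$. If $M^G$ is empty, then $\xi(M)=0$, and taking residues gives
  $a\in I$. If $\dim M$ is odd, then $a\in I$ as well, since $\Omega/I$ is
  concentrated in even dimensions. In the remaining case $\dim M^G=2d$ for some
  $d\ge0$, because the fixed components have even codimension.

  Then $\xi(M)\in P_d$. By Proposition~\ref{prop:compare},
  $$
    \xi(M)=\sum_\beta c_\beta\,\xi^\beta,\qquad c_\beta\in K_0,
  $$
  where $\xi^\beta$ runs over the monomials of weight at most~$d$ in the $\xi_i$
  with $i\ge q$. As $v(\xi(M))\ge0$, Lemmas \ref{lem:residue}
  and~\ref{lem:gauss} show that $v(c_\beta)\ge0$ for every~$\beta$. So we may
  take residues term by term, and the image of~$a$ in~$k$ is
  \begin{equation}\label{E:expansion}
    \sum_\beta\bar c_\beta\,x^\beta,\qquad \bar c_\beta\in k_0 .
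  \end{equation}
  This image is also a polynomial in the $x_i$ with $i\ge q$ whose coefficients
  lie in the subring $\Fp[\,x_i\mid i\in\sN,\ i<q\,]$ of~$k_0$. By
  Lemma~\ref{lem:residue}, that polynomial coincides with~\eqref{E:expansion}.
  Since the $x_i$ with $i<q$ have weight zero, we conclude that $w(a)\le d$.

  For the opposite inequality we first check that
  \begin{equation}\label{E:ideal}
    I=\bigl(p,[Y_1],\dots,[Y_{r-1}]\bigr).
  \end{equation}
  Let $0<j<r$. By Example~\ref{ex:fermat} and what we have just proved,
  $[Y_j]\in I$. For reasons of dimension, $[Y_j]\equiv cv_j$ modulo
  $(p,v_1,\dots,v_{j-1})$ for some integer~$c$. Since $[Y_j]$ is indecomposable
  in~$\Omega/p$, the integer $c$ is prime to~$p$. Now \eqref{E:ideal} follows by
  induction on~$j$.

  Hence we can write
  $$
    a=\sum_\gamma x^\gamma+p\,[M_0]+\sum_{0<j<r}[Y_j]\,[M_j],
  $$
  where the $x^\gamma$ are monomials of weight at most~$w(a)$, possibly with
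  repetitions, and the $M_j$ are manifolds of the appropriate dimensions.
  Represent each $x^\gamma$ by a product of the $G$-manifolds~$X_i$. Give the
  $M_j$ the trivial action, and represent the other terms by $G/H\times M_0$ and
  $Y_j\times M_j$, where $H$ is a subgroup of index~$p$. The latter have no fixed
  points. The disjoint union of all these $G$-manifolds represents~$a$, and its
  fixed set has dimension at most~$2w(a)$.
\end{proof}

\begin{remark}
  The theorem shows that $\delta_G$ depends only on the order and the rank
  of~$G$. Since $\Omega/I$ is a polynomial ring over a field, it also gives
  $\delta_G(ab)=\delta_G(a)+\delta_G(b)$. So nothing is gained by looking beyond
  product actions on a product of two classes.
\end{remark}


\section{Explicit bounds and calculations}\label{sec:explicit}
\noindent
We begin with the analogue of~\eqref{E:fivehalves}. Put $c=2q-1$ in the unitary
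case, and $c=2q-2$ in the oriented case.

\begin{proposition}\label{prop:bounds}
  Let $M$ be a $G$-manifold.
  \begin{enumerate}
  \item If $[M]$ does not lie in the ideal of~$\Omega$ generated by~$p$ and the
    classes of positive dimension less than~$2q$, then
    $$
      \dim M\le c\cdot\dim M^G .
    $$
    The constant~$c$ is best possible.
  \item If $s_\alpha(M)$ is prime to~$p$ for a partition
    $\alpha=(\alpha_1,\dots,\alpha_l)$ with parts in~$\sJ$, then
    $$
      \dim M^G\ge2\bigl(\lfloor\alpha_1/q\rfloor+\dots+
        \lfloor\alpha_l/q\rfloor\bigr).
    $$
  \end{enumerate}
\end{proposition}

\begin{proof}
  The ideal in~(1) contains~$I$, and its image in~$\Omega/I$ is generated by the
  $x_i$ with $i<q$. So the image of~$[M]$ contains a monomial in the $x_i$ with
  $i\ge q$. For such $i\in\sJ$ we have $i\le c\lfloor i/q\rfloor$. Indeed, $c$ is
  the largest index of weight one, and for weight $m\ge2$ we have
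  $mq+q-1\le cm$. Theorem~\ref{main} now gives the inequality. It is an equality
  for the powers of~$X_c$.

  For~(2), note that $s_\alpha$ vanishes modulo~$p$ on~$I$, by~\eqref{E:ideal}
  and Example~\ref{ex:fermat}. So $s_\alpha$ is non-zero on some monomial
  $x_{i_1}\cdots x_{i_n}$ that occurs in the image of~$[M]$. By the product
  formula for~$s_\alpha$, the partition $\alpha$ refines $(i_1,\dots,i_n)$. The
  weight of this monomial is therefore at least
  $\sum_j\lfloor\alpha_j/q\rfloor$.
\end{proof}

Part~(2) corresponds to the bounds of \cite{KS2} and~\cite{H}. It is strictly
weaker than Theorem~\ref{main}, as the first of the following examples shows.

\begin{example}
  All Chern numbers of the Fermat hypersurface~$Y_j$ are divisible by~$p$, so
  part~(2) says nothing about it. But $[Y_j]$ is a generator, and therefore
  $$
    \delta_G([Y_j])=
    \begin{cases}
      -\infty & \text{if $j<r$,}\\
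      2\lfloor(p^j-1)/q\rfloor & \text{if $j\ge r$.}
    \end{cases}
  $$
  For instance, take the complex bordism class of the quadric threefold
  ($p=j=2$). Every involution in this class has a fixed component of dimension
  at least two. The groups $\Z/4$ and $(\Z/2)^2$ must have fixed points, but
  these can be isolated. The group $(\Z/2)^3$ can act without fixed points.
\end{example}

\begin{example}
  Let $G=\Z/3$ act on oriented manifolds. Then $\Omega/I=\Omega/3$ is a
  polynomial ring on $x_2=[\CP^2]$, $x_4$, $x_6$, $x_8,\dots$, of weights
  $0,1,2,2,\dots$. The values of~$\delta_G$ on the monomials of dimension at
  most~$16$ are as follows.
  $$
    \begin{array}{c|c|c|c}
      \dim M & \delta_G=0 & \delta_G=2 & \delta_G=4\\
      \hline
      4  & x_2   &          & \\
      8  & x_2^2 & x_4      & \\
      12 & x_2^3 & x_2x_4   & x_6\\
      16 & x_2^4 & x_2^2x_4 & x_2x_6,\ x_4^2,\ x_8
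    \end{array}
  $$
  Here $c=4$. Thus, if a closed oriented manifold~$M$ has a diffeomorphism of
  period three with $\dim M>4\dim M^G$, then $[M]$ is divisible by~$[\CP^2]$
  modulo~$3$. The powers of~$\CP^4$ show that the factor~$4$ cannot be lowered.
\end{example}


\end{document}
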